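\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[The Dirac equation and the representation of submanifolds]{On the Dirac equation and the spinorial representation of submanifolds in pseudo-Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a normalized solution of the Dirac equation $D\varphi=\frac p2\vec H\cdot\varphi$ on a $p$-dimensional manifold defines an isometric immersion in a pseudo-Euclidean space, with given normal bundle of rank $q$ and given mean curvature vector $\vec H$. For surfaces it always does, whatever the codimension and the signature. For every $p\geq3$ and every $q$, there are solutions on manifolds which admit no such immersion. Nevertheless, for $p\geq 3$, a solution with generic second fundamental form does define an immersion if $q\geq3$ and $p+q\geq8$, and this fails for all the other pairs $(p,q)$.
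\end{abstract}

\maketitle

\section*{Introduction}
By a theorem of Friedrich \cite{Fr}, the isometric immersions of a simply connected surface in $\R^3$ with mean curvature $H$ correspond to the unit spinor fields such that $D\varphi=H\varphi$. The second fundamental form is not among the data: the Dirac equation produces it. Similar results hold in the other three-dimensional space forms \cite{Mo,LR2}, and in codimension two for surfaces in $\R^4$ \cite{BLR1}, for spacelike surfaces in $\R^{1,3}$ (Bayard \cite[Theorem 1]{Bay}) and for Lorentzian surfaces in $\R^{2,2}$ \cite{BP}.

Bayard, Lawn and Roth \cite{BLR2} then represented the submanifolds of $\R^n$ of any dimension and codimension; see \cite{BRZ,BBLR} for other ambient spaces. Their theorem uses a Killing type equation, which contains the whole second fundamental form, and they point out \cite[Remark 2]{BLR2} that its equivalence with the Dirac equation is known only in low-dimensional cases. The recent criterion of Forster and Lawn for hypersurfaces \cite{FL} also starts from a Killing type equation. A different description of surfaces in $\R^n$ by Clifford algebras, in conformal terms, is given in \cite{Mor}. In this paper we find the dimensions and codimensions in which the Dirac equation suffices, either always or generically.

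Let $(M,g)$ be a simply connected pseudo-Riemannian manifold of dimension $p\geq2$, and $E\rightarrow M$ a vector bundle of rank $q$ with a non-degenerate metric and a compatible connection. We set $n=p+q$, denote by $(r,s)$ the signature of $TM\oplus E$, and suppose that this bundle is oriented, in space and in time, and spin. As in \cite{BLR2}, we use a spinor bundle $\Sigma$ with fibre the Clifford algebra $Cl(r,s)$, and its subbundle $U\Sigma$ of normalized spinors, with fibre $Spin(r,s)$. A section $\varphi$ of $U\Sigma$ defines an isometry on each fibre,
$$\xi:TM\oplus E\rightarrow\R^{r,s},\qquad \xi(Z)=\langle\langle Z\cdot\varphi,\varphi\rangle\rangle,$$
and a bilinear map $B_\varphi:TM\times TM\rightarrow E$, such that $\xi(B_\varphi(X,Y))$ is the component of $\partial_X(\xi(Y))$ in $\xi(E)$. The definitions are recalled in Section \ref{prelim}. Below, $(e_j)$ is an orthonormal frame of $TM$ and $\varepsilon_j=g(e_j,e_j)$. Given $\vec H\in\Gamma(E)$, we consider the Dirac equation
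\begin{equation}\label{dirac}
D\varphi=\frac p2\,\vec H\cdot\varphi,\qquad\varphi\in\Gamma(U\Sigma).
\end{equation}

\begin{thm}\label{thm surfaces}
Suppose that $p=2$, the rank of $E$ and the signatures of $TM$ and $E$ being arbitrary. Then the three assertions below are equivalent.
\begin{enumerate}
\item The Dirac equation \eqref{dirac} has a solution.
\item For some symmetric $B:TM\times TM\rightarrow E$ with $\frac1p\tr_gB=\vec H$, there is a solution $\varphi\in\Gamma(U\Sigma)$ of
\begin{equation}\label{killing}
\nabla_X\varphi=-\frac12\sum_j\varepsilon_j\,e_j\cdot B(X,e_j)\cdot\varphi .
\end{equation}
\item $(M,g)$ admits an isometric immersion $F$ in $\R^{r,s}$ whose normal bundle is $E$, with its metric and its connection, and whose mean curvature vector is $\vec H$.
\end{enumerate}
More precisely, every solution of \eqref{dirac} solves \eqref{killing} with $B=B_\varphi$, and $F=\int\xi$ is then an immersion as in (3), with second fundamental form $B_\varphi$.
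\end{thm}

If $M$ is Riemannian and $E$ is Lorentzian of rank 2, the complex quaternions of \cite{Bay} form the even part of $Cl(1,3)$, the normalization $H(\varphi,\varphi)=1$ used there defines $U\Sigma$, and we recover the main theorem of that paper. The hypothesis on the dimension cannot be weakened:

\begin{thm}\label{thm failure}
For all $p\geq3$, $q\geq0$ and all signatures of $TM$ and $E$, there are data $(M,g,E,\vec H)$ for which \eqref{dirac} has a solution, whereas assertion (3) is false on every non-empty open subset of $M$.
\end{thm}

For hypersurfaces of $\R^4$, Lawn and Roth \cite{LR1} work with two spinor fields, and deduce a Killing type equation from the Dirac equation for each of them. The immersion is obtained when the same symmetric tensor appears in both equations. By Theorem \ref{thm failure}, this last condition does not follow from the Dirac equations.

It remains to see whether the failure is typical. We fix pseudo-Euclidean spaces $T$ and $N$ of dimensions $p$ and $q$, as models of the fibres of $TM$ and $E$, and set $\mathcal B=S^2T^*\otimes N$. We call $B\in\mathcal B$ \emph{exceptional} if there are data $(M,g,E,\vec H)$, a solution $\varphi$ of \eqref{dirac}, and a point of $M$ at which $B_\varphi$ is isometric to $B$ and \eqref{killing} fails. Our main result is the following.

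\begin{thm}\label{thm generic}
Let $p\geq3$, the signatures of $T$ and $N$ being arbitrary.
\begin{enumerate}
\item[(a)] If $q\geq3$ and $p+q\geq8$, the exceptional forms lie in a proper algebraic subset $\mathcal Z$ of $\mathcal B$, invariant under $O(T)\times O(N)$. If $\varphi$ solves \eqref{dirac} and $B_\varphi\notin\mathcal Z$ on a dense subset of $M$, then $\varphi$ solves \eqref{killing}, and $F=\int\xi$ is an isometric immersion with normal bundle $E$, mean curvature vector $\vec H$ and second fundamental form $B_\varphi$.
\item[(b)] For all the other pairs $(p,q)$, the set of exceptional forms has non-empty interior in $\mathcal B$.
\end{enumerate}
\end{thm}

We do not describe the set of exceptional forms exactly. In large codimension, however, we obtain an explicit sufficient condition, which involves only the curvature $R^E$ of the given connection:

\begin{cor}\label{cor curvature}
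Let $p\geq3$, and suppose that at each point of a dense subset of $M$ the vectors $R^E(X,Y)\nu$, with $X,Y\in TM$ and $\nu\in E$, span a space of dimension at least $\binom p2+2$. Then all the conclusions of Theorem \ref{thm surfaces} hold.
\end{cor}

The proofs begin by attaching to $\varphi$ a metric connection on $TM$. The Dirac equation forces its torsion $\tau$ to be of Cartan type. It is a known fact that a Dirac operator does not detect this component of a torsion (see \cite{PS}), and Theorem \ref{thm surfaces} follows quickly because the component is absent in dimension two. In higher dimension $\tau$ satisfies a linear and a quadratic Bianchi identity, and most of the work consists in deciding when they force $\tau=0$.

The paper is organized as follows. Section \ref{prelim} contains the preliminaries. In Section \ref{sec torsion} we study the torsion, and prove Theorem \ref{thm surfaces} and Corollary \ref{cor curvature}. Theorem \ref{thm generic} (a) is proved in Section \ref{sec generic}, apart from a lemma which occupies Section \ref{sec lemma}. In Section \ref{sec examples} we construct the solutions which give Theorem \ref{thm failure} and Theorem \ref{thm generic} (b).

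\section{Preliminaries}\label{prelim}
\subsection{The twisted spinor bundle}
We follow \cite{BLR2}, allowing any signature. In $Cl(r,s)$ we have $x\cdot y+y\cdot x=-2\langle x,y\rangle$ for $x,y\in\R^{r,s}$, and $a\mapsto\overline a$ denotes the anti-automorphism which fixes the vectors. The group $G=Spin(r,s)$ is the double cover of the identity component of $O(r,s)$. Its Lie algebra is $\Lambda^2\R^{r,s}\subset Cl(r,s)$, and $\overline a=a^{-1}$ on $G$. If $\tilde Q$ is the spin structure of $TM\oplus E$, we set
$$\Sigma=\tilde Q\times_GCl(r,s),\qquad U\Sigma=\tilde Q\times_GG,$$
where $G$ acts by left multiplication. The Clifford bundle of $TM\oplus E$ acts on $\Sigma$ on the left. The Levi-Civita connection and the connection of $E$ induce connections on these bundles, all denoted by $\nabla$, and $D\varphi=\sum_j\varepsilon_je_j\cdot\nabla_{e_j}\varphi$. Finally $\langle\langle\varphi,\psi\rangle\rangle=\overline{[\psi]}\,[\varphi]$, where the brackets denote the components in any frame of $\tilde Q$.

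\subsection{Normalized spinor fields and trivializations}\label{ss triv}
For $\varphi\in\Gamma(U\Sigma)$, the map $\xi(Z)=[\varphi]^{-1}[Z][\varphi]$ is an isometric trivialization of $TM\oplus E$. Conversely, every isometric trivialization is of this form, after composition with a fixed element of $O(r,s)$ which adjusts the orientations. Indeed it is then a section of the frame bundle, which lifts to a section $\tilde s$ of $\tilde Q$ since $M$ is simply connected, and we take $\varphi=[\tilde s,1]$. The restriction of $\xi$ to $TM$ is a 1-form with values in $\R^{r,s}$, still denoted by $\xi$.

\subsection{Notation}
Let $\tau\in\Lambda^2T^*\otimes T$. Its trace is the 1-form $X\mapsto\tr\tau(X,\cdot)$. If $b$ is a symmetric bilinear map on $T$, possibly with vector values, we set
$$(b\wedge\tau)(X,Y,Z)=b(X,\tau(Y,Z))+b(Y,\tau(Z,X))+b(Z,\tau(X,Y)).$$
Writing $\tau_{ij}=\tau(X_i,X_j)$, we also define the 4-form
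$$\langle\tau\wedge\tau\rangle(X_1,\dots,X_4)=g(\tau_{12},\tau_{34})-g(\tau_{13},\tau_{24})+g(\tau_{14},\tau_{23}).$$
For $\alpha\in T^*$, the tensor $(\alpha\wedge\id)(X,Y)=\alpha(X)Y-\alpha(Y)X$ will be called \emph{vectorial}. Its trace is $(p-1)\alpha$, and $b\wedge(\alpha\wedge\id)=0$ for all $b$.

\section{Spinor field and torsion}\label{sec torsion}
Let $\varphi\in\Gamma(U\Sigma)$. Since $[\varphi]$ takes its values in $G$, we have $\nabla_X\varphi=\eta(X)\cdot\varphi$ with $\eta(X)\in\Lambda^2(TM\oplus E)$. Thus, for $Z\in\Gamma(TM\oplus E)$,
\begin{equation}\label{dxi}
\partial_X(\xi(Z))=\xi(\nabla_XZ+A_XZ),\qquad A_XZ:=Z\cdot\eta(X)-\eta(X)\cdot Z .
\end{equation}
The operator $A_X$ is skew-symmetric. For $Y\in TM$ we write $A_XY=K_XY+B(X,Y)$, where $K_XY\in TM$ and $B=B_\varphi$. Since $Z\cdot a\cdot b-a\cdot b\cdot Z=2\langle Z,b\rangle a-2\langle Z,a\rangle b$ for all vectors $a,b$, we get
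\begin{equation}\label{eta}
\eta(X)=-\frac14\sum_j\varepsilon_je_j\cdot K_Xe_j-\frac12\sum_j\varepsilon_je_j\cdot B(X,e_j)+\eta^E(X)
\end{equation}
with $\eta^E(X)\in\Lambda^2E$. We call $\tau(X,Y):=K_XY-K_YX$ the \emph{torsion} of $\varphi$. It vanishes at a point if and only if $K$ does, because a 3-tensor which is symmetric in its first two arguments and skew-symmetric in its last two is zero. By \eqref{dxi},
\begin{equation}\label{dxi2}
d\xi(X,Y)=\xi\big(\tau(X,Y)+B(X,Y)-B(Y,X)\big).
\end{equation}

\begin{prop}\label{prop dirac}
The field $\varphi$ solves \eqref{dirac} if and only if $\eta^E=0$, $B$ is symmetric with $\tr_gB=p\vec H$, and
\begin{equation}\label{cartan}
\tr\tau=0,\qquad g\wedge\tau=0 .
\end{equation}
In that case $d\xi=\xi\circ\tau$, equation \eqref{killing} holds exactly at the points where $\tau=0$, and
\begin{equation}\label{bianchi}
B\wedge\tau=0,\qquad\langle\tau\wedge\tau\rangle=0 .
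\end{equation}
\end{prop}
\begin{proof}
As $[\varphi]$ is invertible, \eqref{dirac} means that $\sum_i\varepsilon_ie_i\cdot\eta(e_i)=\frac p2\vec H$. By \eqref{eta},
\begin{align*}
\sum_i\varepsilon_ie_i\cdot\eta(e_i)={}&\frac12\tr_gB-\frac12\sum_{i<j}\varepsilon_i\varepsilon_j\,e_i\cdot e_j\cdot\big(B(e_i,e_j)-B(e_j,e_i)\big)\\
&+\sum_i\varepsilon_ie_i\cdot\eta^E(e_i)+\frac12\sum_i\varepsilon_iK_{e_i}e_i\\
&-\frac14\sum_{i<j<k}\varepsilon_i\varepsilon_j\varepsilon_k\,(g\wedge\tau)(e_i,e_j,e_k)\,e_i\cdot e_j\cdot e_k .
\end{align*}
The five terms belong to the independent subspaces $E$, $\Lambda^2TM\otimes E$, $TM\otimes\Lambda^2E$, $TM$ and $\Lambda^3TM$, and $\sum_i\varepsilon_iK_{e_i}e_i$ is the vector dual to $\tr\tau$. This gives the equivalence. The next two claims follow from \eqref{dxi2} and \eqref{eta}.

By \eqref{dxi}, the component in $\xi(E)$ of $0=d(d\xi)=d(\xi\circ\tau)$ is $\xi(B\wedge\tau)$. Lastly, $g\wedge\tau=0$ means that the 3-form $\langle\xi\wedge d\xi\rangle$ vanishes. Its differential $\langle d\xi\wedge d\xi\rangle$ then vanishes too, and this is the second identity in \eqref{bianchi}.
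\end{proof}

\begin{proof}[Proof of Theorem \ref{thm surfaces}]
We first let $p$ be arbitrary. If $\varphi$ solves \eqref{killing} with $B$ symmetric, then $K=0$, $\eta^E=0$ and $B=B_\varphi$. Hence (2) implies (1). Moreover $\xi$ is closed by \eqref{dxi2}, its primitive $F$ is an isometric immersion, and $\xi$ maps $E$ isometrically onto the normal bundle. Equation \eqref{dxi} then gives the Gauss and Weingarten formulas of $F$, so that $\xi$ carries $B$ to the second fundamental form and the connection of $E$ to the normal connection. Thus (2) implies (3). Conversely, an immersion as in (3) trivializes $TM\oplus E$. For the associated field $\varphi$, the Gauss and Weingarten formulas say that $K=0$, that $\eta^E=0$ and that $B_\varphi$ is the second fundamental form, which gives (2). (In the Riemannian case, the equivalence of (2) and (3) is \cite[Theorem 1]{BLR2}.)

Now let $p=2$, let $\varphi$ solve \eqref{dirac}, and write $\tau(e_1,e_2)=ae_1+be_2$. The form $\tr\tau$ takes the values $b$ and $-a$ on $e_1$ and $e_2$. So $\tau=0$ by \eqref{cartan}, and \eqref{killing} holds.
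\end{proof}

\begin{lem}\label{lem bound}
Let $p\geq3$, and let $\tau\in\Lambda^2T^*\otimes T$ be non-zero and trace-free, over $\R$ or $\C$. The space $\{b\in S^2T^*:\ b\wedge\tau=0\}$ has dimension at most $\binom p2+2$.
\end{lem}
\begin{proof}
We may work over $\C$. The trace-free tensors form an irreducible $GL(T)$-module. In its projective space, the closure of every orbit contains the orbit of the highest weight line, which is that of $\tau_0=\theta^2\wedge\theta^3\otimes e_1$; here $(\theta^i)$ is the dual basis of $(e_i)$. By semicontinuity it suffices to consider $\tau_0$. Now $b\wedge\tau_0=0$ means that $b(e_1,\cdot)$ is a combination of $\theta^2$ and $\theta^3$. These are $p-2$ conditions, and $\binom{p+1}2-(p-2)=\binom p2+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor curvature}]
Let $\varphi$ solve \eqref{dirac}, and define the symmetric operators $S_\nu$ by $g(S_\nu X,Y)=\langle B(X,Y),\nu\rangle$. The connection $\nabla+A$ is flat by \eqref{dxi}, and $A_X\nu=-S_\nu X$ since $\eta^E=0$. The block in $\mathrm{End}(E)$ of its curvature gives
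$$R^E(X,Y)\nu=B(X,S_\nu Y)-B(Y,S_\nu X).$$
The right-hand side is unchanged if $B$ is replaced by $B^0=B-g\vec H$. At the points considered, the values of $B^0$ therefore span a space of dimension at least $\binom p2+2$, and so do the trace-free forms $\langle B^0,\nu\rangle$. Together with $g$, they span a space of dimension at least $\binom p2+3$ of forms $b$ such that $b\wedge\tau=0$. By Lemma \ref{lem bound}, $\tau$ vanishes on a dense set, hence on $M$. We conclude as for Theorem \ref{thm surfaces}.
\end{proof}

\begin{rem}
For a submanifold of the Euclidean space $\R^n$, a normal vector is orthogonal to all the $R^E(X,Y)\nu$ exactly when its shape operator commutes with all the others. The hypothesis of the corollary thus holds as soon as the shape operators act irreducibly and their trace-free parts span a space of dimension at least $\binom p2+2$.
\end{rem}

\section{Generic second fundamental forms}\label{sec generic}
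In this section and the next one we complexify, so that $T=\C^p$ and $g=\sum_j(\theta^j)^2$. We regard $B$ as a family $(b_1,\dots,b_q)$ of symmetric forms.

\begin{prop}\label{prop generic}
If $p\geq3$, $q\geq3$ and $p+q\geq8$, there is a complex $B$ for which $\tau=0$ is the only complex solution of \eqref{cartan} and \eqref{bianchi}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm generic} (a)]
The equations are homogeneous in $\tau$. The set $\mathcal Z_\C$ of the complex forms $B$ for which they have a non-zero solution is thus Zariski closed, and it is a proper subset by Proposition \ref{prop generic}. Since $\mathcal B$ is Zariski dense in its complexification, $\mathcal Z=\mathcal Z_\C\cap\mathcal B$ is a proper algebraic subset of $\mathcal B$, and it is clearly invariant. By Proposition \ref{prop dirac} it contains the exceptional forms. If $B_\varphi\notin\mathcal Z$ on a dense set, then $\tau=0$ everywhere, and the first part of the proof of Theorem \ref{thm surfaces} applies.
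\end{proof}

We now prove Proposition \ref{prop generic}. For each $p$ it is enough to treat the smallest value of $q$. If $p=3$ and $q=5$, we take for $(g,b_1,\dots,b_5)$ a basis of $S^2T^*$ and apply Lemma \ref{lem bound}.

\subsection{Nearly diagonal forms}
Let $P_1,\dots,P_p$ be points of $\C^2$, no three of them on a line. For a triple $I$ of distinct indices, we define linear forms $\beta^I_m$ on $\C^2$, $m\in I$, by
$$v=\sum_{m\in I}\beta_m^I(v)P_m,\qquad\sum_{m\in I}\beta_m^I(v)=0 .$$
Let $h$ be a symmetric form on $T$ with values in $\C^2$. We choose
\begin{equation}\label{b12}
(b_1,b_2)=\sum_jP_j\,(\theta^j)^2+\epsilon h ,
\end{equation}
and we set $t_{ijk}=g(\tau(e_i,e_j),e_k)$ and $c_{ij}=t_{ijj}$ for $i\neq j$. For $I=(i,j,k)$, the equations $g\wedge\tau=b_1\wedge\tau=b_2\wedge\tau=0$ read
$$t_{jki}+t_{kij}+t_{ijk}=0,\qquad t_{jki}P_i+t_{kij}P_j+t_{ijk}P_k=-\epsilon\,(h\wedge\tau)_I,$$
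and therefore give
\begin{equation}\label{offdiag}
t_{jki}=-\epsilon\,\beta_i^I\big((h\wedge\tau)_I\big).
\end{equation}
We say that $\tau$ is \emph{diagonal} if $t_{ijk}=0$ for all distinct $i,j,k$. Then $\tau(e_i,e_j)=c_{ij}e_j-c_{ji}e_i$, we identify $\tau$ with $c=(c_{ij})$, and for every symmetric $b$
\begin{equation}\label{bc}
(b\wedge c)_{ijk}=(c_{ij}-c_{ik})b_{jk}+(c_{jk}-c_{ji})b_{ki}+(c_{ki}-c_{kj})b_{ij}.
\end{equation}
Such a tensor is vectorial exactly when $c_{ij}$ does not depend on $j$. Recall that a vectorial trace-free tensor is zero.

\subsection{The case $p=q=4$}
We take $\epsilon=0$, so that $\tau$ is diagonal. With indices modulo 4, let $b_3$ and $b_4$ have as only non-zero entries those of indices $\{j,j+1\}$, equal to $1$ and to $(-1)^j$ respectively. Subtracting a vectorial tensor from $\tau$, we get a tensor $c$ such that $c_{i,i+2}=0$. By \eqref{bc} for the triple $(j-1,j,j+1)$, the equations $b_3\wedge c=b_4\wedge c=0$ give $c_{j-1,j}\mp c_{j+1,j}=0$. Hence $c=0$, so that $\tau$ is vectorial, and $\tau=0$.

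\subsection{The case $p\geq5$, $q=3$}
Here we also use the quadratic identity. For distinct indices $i_1,\dots,i_4$, let $I_a$ be the ordered triple obtained by deleting $i_a$, and set
$$Q_{i_1i_2i_3i_4}(c)=\sum_{a=1}^4(-1)^{a-1}\sum_{m\in I_a}c_{i_am}\,\beta_m^{I_a}\big((h\wedge c)_{I_a}\big).$$
This expression is unchanged if a vectorial tensor is added to $c$.

\begin{lem}\label{lem main}
If $p\geq5$, one can choose $P_1,\dots,P_p$, $h$ and $b\in S^2T^*$ so that every solution $c$ of
\begin{equation}\label{limit}
b\wedge c=0,\qquad Q_{i_1i_2i_3i_4}(c)=0\quad\mbox{for all distinct }i_1,\dots,i_4
\end{equation}
is vectorial.
\end{lem}

The lemma is proved in Section \ref{sec lemma}. With this choice, we define $b_1,b_2$ by \eqref{b12} and take $b_3=b$. Suppose that for every $\epsilon\neq0$ there is a solution $\tau_\epsilon$ of \eqref{cartan} and \eqref{bianchi} of Hermitian norm 1. Along a sequence $\epsilon\rightarrow0$ it tends to a trace-free tensor $c\neq0$. This tensor is diagonal by \eqref{offdiag}, and $b\wedge c=0$. In the sum
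$$\langle\tau_\epsilon\wedge\tau_\epsilon\rangle_{1234}=\sum_m\big(t_{12m}t_{34m}-t_{13m}t_{24m}+t_{14m}t_{23m}\big),$$
the terms with $m\geq5$ are $O(\epsilon^2)$ by \eqref{offdiag}. The other terms, written with the components of $\tau_\epsilon$, add up to
\begin{align*}
&(c_{12}t_{342}+c_{13}t_{423}+c_{14}t_{234})-(c_{21}t_{341}+c_{23}t_{413}+c_{24}t_{134})\\
+\,&(c_{31}t_{241}+c_{32}t_{412}+c_{34}t_{124})-(c_{41}t_{231}+c_{42}t_{312}+c_{43}t_{123}).
\end{align*}
Dividing by $-\epsilon$, using \eqref{offdiag} and passing to the limit, we obtain $Q_{1234}(c)=0$. The same holds for any four indices. By the lemma, $c$ is vectorial, hence zero. This contradiction proves Proposition \ref{prop generic}.

\section{Proof of Lemma \ref{lem main}}\label{sec lemma}
\subsection{Reduction to five indices}
The system \eqref{limit} is homogeneous on the space of the tensors $c$ modulo the vectorial ones. The admissible choices of $(P,h,b)$ thus form a Zariski open subset of an irreducible variety. Suppose that this subset is non-empty for $p=5$. For larger $p$, a general $(P,h,b)$ then restricts to an admissible choice on every set of five indices. The equations \eqref{limit} whose indices lie in such a set involve no other index. Hence $c_{ij}=c_{ik}$ for all distinct $i,j,k$, and $c$ is vectorial. We therefore suppose that $p=5$, and take the indices modulo 5.

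\subsection{The equations for a regular pentagon}
Let $b_{j,j+1}=b_{j+1,j}=1$, the other entries of $b$ being zero, and suppose that $b\wedge c=0$. By \eqref{bc}, the triples $(i,i+2,i+3)$ give $c_{i,i+2}=c_{i,i+3}$. Subtracting a vectorial tensor, we may assume that these entries vanish. The triples $(j-1,j,j+1)$ then give
$$c_{j-1,j}=c_{j+1,j}=:\mu_j .$$
We have to choose $P$ and $h$ so that the five quadrics $E_j:=Q_{j-1,j,j+1,j+2}$ have no common zero $\mu\neq0$.

Let $P_1,\dots,P_5$ be the consecutive vertices of a regular pentagon, and $u=2\cos(2\pi/5)$. Then
$$u^2+u=1,\qquad P_{j+1}-P_j=u(P_{j+2}-P_{j-1}).$$
For $(x,y)\in\C^5\times\C^5$ we take
$$h_{jj}=0,\qquad h_{j-1,j+1}=x_j(P_j-P_{j+1}),\qquad h_{j,j+1}=y_j(P_{j+2}-P_{j+1}).$$
By \eqref{bc},
\begin{align*}
Q_{1234}={}&\mu_2\,\beta_2^{234}\big(\mu_3(h_{34}-h_{23})+(\mu_4-\mu_2)h_{24}\big)\\
&-(\mu_1\beta_1^{134}+\mu_3\beta_3^{134})(\mu_4h_{14}-\mu_3h_{13})\\
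&+(\mu_2\beta_2^{124}+\mu_4\beta_4^{124})(\mu_2h_{24}-\mu_1h_{14})\\
&-\mu_3\,\beta_3^{123}\big(\mu_2(h_{23}-h_{12})+(\mu_3-\mu_1)h_{13}\big).
\end{align*}
The relations between the $P_j$ give the following values:
$$\begin{array}{ll}
\beta_2^{234}:&h_{23}\mapsto0,\quad h_{24}\mapsto0,\quad h_{34}\mapsto y_3,\\[2pt]
(\beta_1^{134},\beta_3^{134}):&h_{13}\mapsto x_2(u,0),\quad h_{14}\mapsto x_5(-u^2,-u),\\[2pt]
(\beta_2^{124},\beta_4^{124}):&h_{24}\mapsto x_3(1,-u^2),\quad h_{14}\mapsto x_5(-u,u),\\[2pt]
\beta_3^{123}:&h_{12}\mapsto y_1,\quad h_{13}\mapsto-x_2,\quad h_{23}\mapsto uy_2 .
\end{array}$$
Substituting, and using the cyclic symmetry, we get
\begin{align*}
E_j={}&(y_{j-1}-uy_j+y_{j+1})\,\mu_j\mu_{j+1}\\
&+x_{j+1}\,\mu_j(\mu_j-u^2\mu_{j+2})+x_j\,\mu_{j+1}(\mu_{j+1}-u^2\mu_{j-1})\\
&+ux_{j+3}\,(\mu_{j-1}\mu_j+\mu_{j+1}\mu_{j+2}-u^2\mu_{j-1}\mu_{j+2}).
\end{align*}

\subsection{A count of dimensions}
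Let $\rho(\mu)$ be the rank of $E_1,\dots,E_5$ as linear forms in $(x,y)$. We will cut $\mathbb P^4$ into finitely many locally closed pieces, on each of which $\rho$ exceeds the dimension of the piece. The set of the $([\mu],x,y)$ such that $E_1=\dots=E_5=0$ then has dimension at most 9. It does not project onto $\C^{10}$, and the lemma follows.

The number $5-\rho(\mu)$ is the dimension of the space of relations $\sum_j\psi_jE_j=0$. In such a relation, the coefficients of the $y_j$ give
\begin{equation}\label{ell}
\ell_{j-1}-u\ell_j+\ell_{j+1}=0,\qquad\mbox{where }\ell_j:=\psi_j\mu_j\mu_{j+1},
\end{equation}
and the coefficient of $x_j$ gives
\begin{multline}\tag{$R_j$}
\psi_{j-1}\,\mu_{j-1}(\mu_{j-1}-u^2\mu_{j+1})+\psi_j\,\mu_{j+1}(\mu_{j+1}-u^2\mu_{j-1})\\
+u\psi_{j+2}\,(\mu_{j+1}\mu_{j+2}+\mu_{j-2}\mu_{j-1}-u^2\mu_{j-1}\mu_{j+1})=0 .
\end{multline}
Since $u^4\neq1$, the coefficients of $\psi_{j-1}$ and $\psi_j$ in $(R_j)$ do not both vanish if $\mu_{j-1}\mu_{j+1}\neq0$.

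Let $J=\{j:\mu_j\neq0\}$. The points of $\mathbb P^4$ with given $J$ form a set of dimension $|J|-1$. Suppose first that $|J|\leq4$. Two consecutive $\ell_j$ vanish, so all of them do by \eqref{ell}. Thus $\psi_j=0$ whenever $j$ and $j+1$ belong to $J$. Up to a rotation of the indices, there are four cases.
\begin{itemize}
\item $J=\{1,\dots,k\}$ with $k\leq3$. Then $\psi_1=\dots=\psi_{k-1}=0$, and $\psi_k$ has coefficient $\mu_k^2$ in $(R_{k+1})$. So $\rho\geq k$.
\item $J=\{2,4\}$. The equations $(R_1)$ and $(R_5)$ give $\psi_1=\psi_4=0$. So $\rho\geq2$.
\item $J=\{2,4,5\}$. Then $\psi_4=0$, and $(R_3)$ is a non-trivial condition on $\psi_2,\psi_3,\psi_5$. So $\rho\geq2$. Outside the line $\mu_2=u^2\mu_5$, the equation $(R_1)$ involves $\psi_1$, and $\rho\geq3$.
\item $J=\{1,2,3,4\}$. Then $\psi_1=\psi_2=\psi_3=0$, and $(R_5)$ is a non-trivial condition on $\psi_4,\psi_5$. So $\rho\geq4$. At $\mu=(1,1,1,1,0)$, the equations $(R_2)$ and $(R_3)$ give $\psi_4=\psi_5=0$, and $\rho=5$.
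\end{itemize}
Suppose finally that $|J|=5$. By the last computation, $\rho=5$ outside a closed subset of dimension at most 3. The solutions of \eqref{ell} form a plane, so $\rho\geq3$. If $\rho=3$, each of these solutions defines a relation. A non-zero solution with $\ell_{j+2}=0$ satisfies $\ell_{j-1}=-\ell_j\neq0$, and $(R_j)$ then reduces to $(1+u^2)(\mu_{j-1}-\mu_{j+1})=0$. As $j$ is arbitrary, $\rho=3$ can only occur at the point $[1:1:1:1:1]$. This gives the required pieces.\qed

\section{Solutions which do not define an immersion}\label{sec examples}
We construct the 1-form $\xi$ directly, by means of the following lemma.

\begin{lem}\label{lem construct}
Let $\xi'$ be an $\R^{r,s}$-valued 1-form on a contractible manifold $M$, everywhere injective with non-degenerate image. Suppose that, for a tensor $\tau'$ and a function $\sigma$,
$$d\xi'=\xi'\circ\tau',\qquad\langle\xi'\wedge d\xi'\rangle=0,\qquad\tr\tau'=-(p-1)d\sigma .$$
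Set $\xi=e^\sigma\xi'$ and $g=\langle\xi,\xi\rangle$, and let $E=\xi(TM)^\perp$, with the connection obtained by orthogonal projection. Then $\xi$ is the form defined by a solution $\varphi$ of \eqref{dirac}, with $\vec H=\frac1p\tr_gB_\varphi$ and
$$\tau=\tau'+d\sigma\wedge\id,\qquad B_\varphi(X,Y)=e^\sigma\big(\partial_X(\xi'(Y))\big)^\perp .$$
\end{lem}
\begin{proof}
The form $\xi$ and the inclusion of $E$ trivialize $TM\oplus E$. They thus define orientations, a spin structure and a field $\varphi$ (Section \ref{ss triv}). We have $\eta^E=0$ by the choice of the connection. Since $d\xi=\xi\circ(\tau'+d\sigma\wedge\id)$, formula \eqref{dxi2} shows that $B_\varphi$ is symmetric and gives $\tau$. The conditions \eqref{cartan} follow from the hypotheses, and Proposition \ref{prop dirac} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm failure}}
Let $a_1,\dots,a_{p-1}$ be distinct non-zero even integers whose sum is zero. On $M=\{(t,x_1,\dots,x_{p-1}):t>0\}$ we consider, in an orthonormal basis of $\R^{r,s}$,
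$$\xi=(dt,\ t^{a_1}dx_1,\dots,\ t^{a_{p-1}}dx_{p-1},\ 0,\dots,0).$$
Then $g=\varepsilon_0dt^2+\sum_i\varepsilon_it^{2a_i}dx_i^2$, with the signs that we wish. In the frame $e_0=\partial_t$, $e_i=t^{-a_i}\partial_{x_i}$, the only non-zero components of $\tau'$ are $\tau'(e_0,e_i)=(a_i/t)e_i$. Lemma \ref{lem construct} applies with $\sigma=0$, and gives a solution of \eqref{dirac} with $E$ flat and $\vec H=0$.

The curvature of this multiply warped metric is given by
$$R(e_i,e_j)Z=k_{ij}\big(g(e_j,Z)e_i-g(e_i,Z)e_j\big),$$
where $k_{0i}=-\varepsilon_0a_i(a_i-1)/t^2$ and $k_{ij}=-\varepsilon_0a_ia_j/t^2$ for distinct $i,j\geq1$. Suppose that an open subset of $M$ has an isometric immersion with flat normal bundle and $\vec H=0$, and let $B$ be its second fundamental form. The shape operator $S$ of a parallel normal field satisfies $d^\nabla S=0$. Differentiating again, we see that the cyclic sum of $R(X,Y)SZ$ vanishes. Hence
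$$(k_{ij}-k_{il})B(e_j,e_l)=0\qquad\mbox{for all distinct }i,j,l.$$
We take $i=0$ if $j,l\geq1$, and any $i\notin\{0,l\}$ if $j=0$. By the choice of the exponents, $k_{ij}\neq k_{il}$ in both cases, so $B$ is diagonal.

Set $\nu_i=\varepsilon_iB(e_i,e_i)$. We have $\sum_i\nu_i=0$, and the Gauss equation reads $\langle\nu_i,\nu_j\rangle=k_{ij}$ for $i\neq j$. Thus
$$\langle\nu_1,\nu_1\rangle=-\sum_{j\neq1}k_{1j}=-\varepsilon_0a_1/t^2 .$$
The Codazzi equation gives $\nabla_{e_0}\nu_1=(a_1/t)(\nu_0-\nu_1)$. Taking the scalar product with $\nu_1$, we obtain $a_1=a_1(2a_1-a_1^2)$. So $a_1\in\{0,1\}$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm generic} (b) for $q\leq2$}
We show that $B\in\mathcal B$ is exceptional if there are orthonormal vectors $v,e\in T$ such that
\begin{equation}\label{split}
B(v,w)=0\qquad\mbox{for all }w\in W:=\{v,e\}^\perp .
\end{equation}
This condition holds on a non-empty open set when $q\leq2$. Indeed, if $q=2$, let $S_1,S_2$ be the shape operators of $B$ in a basis of $N$. It is enough that $S_1$ have a simple real eigenvalue, with a (necessarily non-null) eigenvector $v$, and that $v$ and $S_2v$ span a non-degenerate plane, in which we take $e$. If $q=1$ we take $v$ in the same way and any $e$, and if $q=0$ there is no condition.

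We identify $\R^{r,s}$ with $T\oplus N$. Let $A$ be the skew-symmetric operator which exchanges $T$ and $N$ and satisfies $AX=B(e,X)$ for $X\in T$. For $x,y\in\R$ and $w\in W$ we set
\begin{align*}
c(x)&=xv+\tfrac12x^2\big(B(v,v)+e\big),\\
f(w)&=w+\tfrac12\big(B(w,w)-\langle e,e\rangle\langle B(w,w),B(v,v)\rangle e\big),\\
F(x,y,w)&=\exp(yA)\big(c(x)+f(w)\big)+ye+\tfrac12y^2B(e,e).
\end{align*}
By \eqref{split}, $F$ has tangent space $T$ and second fundamental form $B$ at the origin. Near the origin we consider
$$\xi'=dF+\exp(yA)c(x)\,dy .$$
Then $d\xi'=\xi'\circ\tau'$ with $\tau'=dx\wedge dy\otimes\partial_x$, and $\tr\tau'=-dy$. The maps $c$ and $f$ take their values in orthogonal subspaces. Thus $\xi'(\partial_x)$ is orthogonal to $\xi'(W)$, and $\langle\xi'\wedge d\xi'\rangle=0$. Lemma \ref{lem construct} applies with $\sigma=y/(p-1)$. At the origin, $\xi'-dF$ vanishes and its derivatives are tangent, so that $B_\varphi=B$. Finally $\tau(\partial_y,w)=w/(p-1)$ for $w\in W$, and $W\neq0$. Hence $B$ is exceptional.\qed

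\subsection{Proof of Theorem \ref{thm generic} (b) for $(p,q)=(3,3)$, $(3,4)$ and $(4,3)$}
These are the remaining pairs. We denote by $\PP_k$ the space of polynomials $f=\sum f_iz^i$ of degree at most $k$. A symmetric form $b$ on $\PP_k$ is a \emph{Hankel form} if $b(f,\tilde f)$ depends only on the product $f\tilde f$, and linearly.

\subsubsection{A family of solutions}
We fix an orthonormal basis of $\R^{r,s}$ whose signs $\varepsilon_1,\dots,\varepsilon_p$ are those of $T$ and $\varepsilon_{p+1},\dots,\varepsilon_n$ those of $N$. The parameters of the family are real numbers $\kappa$ and $\lambda_j,\rho_j,\alpha_j,\beta_j$ for $1\leq j\leq n$, where the $\lambda_j$ are distinct and $\lambda_j\rho_j\neq0$. For $w$ near $0$ in $\PP_{p-1}$, we define functions $y_j(w)$ and $\Lambda_j(w)$ by
$$y_j=w(\Lambda_j),\qquad\Lambda_j=\lambda_j+\beta_jy_j,\qquad y_j(0)=0 .$$
(Implicit equations of this kind are familiar from the theory of harmonic morphisms \cite{BW}.) We have $dy_j(f)=f(\Lambda_j)/(1-\beta_jw'(\Lambda_j))$. Let $\xi'$ be the form with components
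$$\xi'_j=\rho_j\exp\big(\alpha_jy_j+\kappa\,w_{p-1}\Lambda_j\big)\,dy_j .$$
Then $d\xi'_j=\kappa\Lambda_j\,dw_{p-1}\wedge\xi'_j$. It follows that $\langle\xi'\wedge d\xi'\rangle=0$, and that $d\xi'=\xi'\circ\tau'$ with
$$\tau'(f,\tilde f)=\kappa z\,(f_{p-1}\tilde f-\tilde f_{p-1}f)\ \in\ \PP_{p-1}.$$
The trace of $\tau'$ is $-\kappa\,dw_{p-2}$. If the induced metric is non-degenerate at $0$, Lemma \ref{lem construct} thus applies near $0$, with $\sigma=\kappa w_{p-2}/(p-1)$. When $\kappa\neq0$ we have $\tau\neq0$, because $\tau'(z^{p-1},1)=\kappa z$ shows that $\tau'$ is not vectorial.

Let $\Pi=\prod_j(z-\lambda_j)$. Since $\sum_jf(\lambda_j)/\Pi'(\lambda_j)=0$ for $f\in\PP_{n-2}$, the linear forms on $\R^{r,s}$ which vanish on the image of $\xi$ at $0$ are those with components $\chi(\lambda_j)/(\rho_j\Pi'(\lambda_j))$, $\chi\in\PP_{q-1}$. This identifies the dual of the fibre of $E$ at $0$ with $\PP_{q-1}$. We denote its metric by $g'$, and set $\gamma_j=\varepsilon_j\rho_j^2\Pi'(\lambda_j)$. At $w=0$ we have
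$$g(f,\tilde f)=\sum_j\frac{\gamma_j\,(f\tilde f)(\lambda_j)}{\Pi'(\lambda_j)},\qquad g'(\chi,\tilde\chi)=\sum_j\frac{(\chi\tilde\chi)(\lambda_j)}{\gamma_j\,\Pi'(\lambda_j)} .$$
The form $B=B_\varphi$ at $0$ is a rational function of the parameters, and for $\kappa=0$ it is
\begin{equation}\label{Bhankel}
B(\chi;f,\tilde f)=\sum_j\frac{\chi(\lambda_j)}{\Pi'(\lambda_j)}\Big(\alpha_j(f\tilde f)(\lambda_j)+\beta_j(f\tilde f)'(\lambda_j)\Big).
\end{equation}
Let $\Psi$ be the rational map which sends the parameters and an element of $GL(\PP_{p-1})\times GL(\PP_{q-1})$ to the transform of the triple $(g,g',B)$ by this element.

\begin{lem}\label{lem dominant}
For the three pairs $(p,q)$ considered, the complexification of $\Psi$ is dominant onto the vector space of all the triples $(g,g',B)$.
\end{lem}

Let us first conclude. If $\rho_{p+1},\dots,\rho_n$ are small, $g$ has the signature of $T$, and then $g'$ has that of $N$. So the real parameters with these signatures and with $\kappa\neq0$ form a non-empty open set. By the lemma, $\Psi$ is a submersion at one of its points. The triples obtained from this open set therefore contain a non-empty open subset, which we may take invariant under the two linear groups. Fixing $(g,g')$, we get a non-empty open subset of $\mathcal B$ made of exceptional forms, as required.

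\subsubsection{Proof of Lemma \ref{lem dominant}}
We work over $\C$ and take $\kappa=0$. An operator \emph{of degree $d$} on $\PP_k$ is one of the form $Az^i=a_iz^{i+d}$, with $a_i=0$ unless $0\leq i+d\leq k$. It acts on multilinear forms as a derivation.

\smallskip\noindent\emph{Step 1. A general family of $q+1$ symmetric forms on $\PP_{p-1}$ is equivalent under $GL(\PP_{p-1})$ to a family of Hankel forms.}
If $p=3$, the Hankel forms are those which vanish on a certain non-degenerate element of $S^2\PP_2$, and $q+1\leq5$ general forms do vanish on such an element. If $p=4$, this is part of a classical result on the twisted cubics apolar to a web of quadrics, attributed to Reye. Here is a proof.

A form $b$ is Hankel if and only if $b_{02}-b_{11}$, $b_{03}-b_{12}$ and $b_{13}-b_{22}$ vanish. Let $\delta_m(f,\tilde f)$ be the coefficient of $z^m$ in $f\tilde f$. It suffices to show that these three expressions, evaluated on $A\cdot\delta_m$ for $m=1,2,4,5$, are twelve independent linear functions of $A\in\mathfrak{gl}(\PP_3)$. If $A$ has degree $d$, they are equal to
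$$a_0-2a_1+a_2,\qquad a_0-a_1-a_2+a_3,\qquad a_1-2a_2+a_3$$
for $m=d+2$, $d+3$, $d+4$ respectively, and they vanish otherwise. For each $|d|\leq2$, exactly two of the three occur. They are independent, since the first and the third are independent and the second is their sum. For $d=3$ and $d=-3$ we get $a_0$ and $a_3$. This proves the claim.

\smallskip
It now suffices to show that, using only the parameters and $GL(\PP_{q-1})$, we obtain at one point a submersion onto the space of the triples in which $g$ and the components of $B$ are Hankel forms.

\smallskip\noindent\emph{Step 2. The metrics.}
We write
$$\Pi=z^n-1+\sum_{a=0}^{n-1}v_az^a,\qquad\gamma_j=\gamma(\lambda_j)\quad\mbox{with}\quad\gamma=z^q\Big(1+\sum_{a=0}^{n-1}u_az^a\Big),$$
and use $(u,v)$, near $0$, as local coordinates in place of $(\lambda,\rho)$. The values $g_k$ and $g'_l$ of the Hankel forms $g$ and $g'$ on $z^k$ and $z^l$ are the sums of the residues of $\gamma z^k/\Pi$ and $z^l/(\gamma\Pi)$ at the roots of $\Pi$. For $\Pi=z^n-1$, the corresponding sums for $z^{m-1}/\Pi$ and $z^{m-1}/\Pi^2$ are $1$ and $m/n-1$ if $n$ divides $m$, and are zero otherwise. Thus, at $u=v=0$, we have $g=\delta_{p-1}$ and $g'=\delta_{q-1}$, and the differentials are, up to their order,
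$$\begin{array}{lll}
dg_k:&du_a\quad(a<p),&du_a-dv_a\quad(a>q),\\[2pt]
dg'_l:&-du_a\quad(a>p),&dv_a-du_a\quad(a<q).
\end{array}$$
They are independent, so $(u,v)$ produces arbitrary Hankel variations of $g$ and $g'$. If $p\neq q$, we may moreover vary $v_p$ and $v_q$ freely while keeping $dg=dg'=0$. Since $g'$ is non-degenerate, $GL(\PP_{q-1})$ gives all the variations of $g'$. It remains to obtain every variation of $B$ subject to $dg=dg'=0$.

\smallskip\noindent\emph{Step 3. The variations of $B$ given by the parameters.}
We represent $B$ by the array $B_{ik}$ of its values for $\chi=z^i$ and $f\tilde f=z^k$, where $0\leq i\leq q-1$ and $0\leq k\leq2p-2$. By \eqref{Bhankel},
$$B_{ik}=L_{i+k}+kL'_{i+k},\qquad L_m=\sum_j\frac{\alpha_j\lambda_j^m}{\Pi'(\lambda_j)},\qquad L'_m=\sum_j\frac{\beta_j\lambda_j^{m-1}}{\Pi'(\lambda_j)} .$$
The sequences $L$ and $L'$ are arbitrary solutions of the recurrence
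$$L_{m+n}=L_m-\sum_av_aL_{m+a},$$
and we use their first $n$ terms as coordinates in place of $(\alpha,\beta)$. We work at the point where $u=v=0$, $L_4=L_4'=1$, and the other initial terms vanish. There $B_{ik}=1+k$ if $i+k=4$, and $B_{ik}=0$ otherwise.

Let $\mathcal D$ be the space of the arrays which are affine functions of $k$ on each antidiagonal $i+k=m$. Every variation of the parameters changes $B$ inside $\mathcal D$. We claim that all of $\mathcal D$ is obtained with $dg=dg'=0$.

If $p=3$, then $0\leq m\leq n$. The antidiagonals $m=0$ and $m=n$ have one entry each, namely $L_0$ and $L_0+4L_0'$, and it is enough to vary $L$ and $L'$.

If $(p,q)=(4,3)$, then $n=7$ and $0\leq m\leq8$. The antidiagonals $m=0,7$ have three entries in all, with $k=0,5,6$. So do the antidiagonals $m=1,8$, with $k=0,1,6$. Varying $L$ and $L'$ gives the elements of $\mathcal D$ for which each of these two triples is affine in $k$. By the recurrence, the variations of $v_4$ and $v_3$ allowed in Step 2 add $-(0,6,7)\,dv_4$ to the first triple and $-(0,0,7)\,dv_3$ to the second. Neither is affine in $k$, and the claim follows.

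\smallskip\noindent\emph{Step 4. The other variations of $B$.}
Let $A$ be an operator of degree $d$ on $\PP_{q-1}$ such that $a_i+a_j$ is constant for $i+j=q-1-d$. Then $A\cdot g'$ is a Hankel form, which by Step 2 can be cancelled by a variation of $(u,v)$ with $dg=0$. We thus obtain the variation $A\cdot B$ modulo $\mathcal D$. It is supported on the antidiagonal $m=4-d$, where its entries are $a_i(1+m-i)$. We must check that these variations span all the functions modulo the affine ones, on each antidiagonal with at least three entries.

Let $q=3$, so that $|d|\leq2$ on these antidiagonals. If $d\neq0$ there is no condition on the $a_i$, and we take just one of them non-zero. If $d=0$ we take $a_i=i$. In both cases the three entries are not affine.

Let $q=4$, so that $-1\leq d\leq2$. For $d=2$ and $d=-1$ there are three entries, and we take respectively $a=(1,0,0,0)$ and $a_i=i$. For $d=1$ and $d=0$ there are four entries, and we use the following operators:
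$$\begin{array}{c|c|c|c}
d&(a_0,\dots,a_3)&\mbox{entries}&\mbox{second differences}\\\hline
1&(1,1,1,0)&(4,3,2,0)&(0,-1)\\
1&(0,1,2,0)&(0,3,4,0)&(-2,-5)\\
0&(0,1,2,3)&(0,4,6,6)&(-2,-2)\\
0&(1,0,0,-1)&(5,0,0,-2)&(5,-2)
\end{array}$$
For each $d$, the two vectors of second differences are independent. This completes the proof of Lemma \ref{lem dominant}, and of Theorem \ref{thm generic}.\qed

\end{document}
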